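\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\rmd}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Rigidity of minimal isometric immersions]{A short proof of the rigidity of minimal isometric immersions into $\s^2\times\R$ and $\h^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
B. Daniel showed that a simply connected Riemannian surface of non constant curvature has, up to congruences, at most six associate families of minimal isometric immersions into $\s^2\times\R$ or $\h^2\times\R$, and hence that every minimal isometric deformation stays in one associate family. We give a short proof, based on a single identity for the derivative of the squared angle function with respect to the curvature in an isotropic direction. It lowers the bound from six to four. We also recover the classification in the constant curvature case.
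\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

In Euclidean space $\R^3$, the metric of a simply connected minimal surface determines the immersion up to a congruence and the choice of one angle, the parameter of the \emph{associate family}.

Minimal surfaces in $\s^2\times\R$ and $\h^2\times\R$ also have associate families, by work of B. Daniel \cite{daniel09} and of L. Hauswirth, R. Sa Earp and E. Toubiana \cite{hset}, but the metric may fail to determine the family. The hyperbolic plane sits minimally in $\h^2\times\R$ both as a horizontal slice and as the \emph{parabolic generalized catenoid} (Example \ref{ex:catenoid}), and R. Sa Earp \cite{saearp} found isometric non associate pairs whose curvature is not constant.

Daniel \cite{daniel15} nevertheless obtained the following rigidity theorem: a continuous family of minimal isometric immersions of a simply connected surface consists of associate immersions, except when the images are pieces of horizontal hyperbolic planes or of associate surfaces of the parabolic generalized catenoid. He deduced it from a classification of minimal surfaces of constant curvature (due in $\s^2\times\R$ to F. Torralbo and F. Urbano \cite{tu}) and from the fact that any other metric carries at most six associate families. The classification was later extended to constant mean curvature surfaces in \cite{ddv}. For the related problem in which the principal curvatures are also prescribed, see \cite{gmm,santiago}.

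Our purpose is to give a simpler proof of the rigidity theorem (Corollary \ref{cor:family}) and of the two results behind it (Theorems \ref{thm:constant} and \ref{thm:number}). The argument yields four families instead of six. Throughout, $c$ is a non zero real number and $\M^2(c)$ is the complete simply connected surface of curvature $c$.

We keep Daniel's plan, which is to show that the angle function $\nu$ solves an algebraic equation whose coefficients depend only on the metric. Equations \eqref{Y1}, \eqref{Y2} and \eqref{Y3} below are his equations (M1), (M2) and (M3), written for $y=c\nu^2$; we reprove them. The hard step in \cite{daniel15} is Proposition 3.3. There, (M3) is differentiated along the level curves of the curvature $K$ in a moving frame, and successive eliminations produce a polynomial of degree at most $12$ in $\nu$. A second series of differentiations and eliminations shows that this polynomial is not zero.

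We differentiate instead with respect to a conformal coordinate $z$. The function $\eta=y_z/K_z$ and its conjugate have a sum and a product that are polynomials in $y$. Differentiating the sum once gives
$$(r+\kappa y)\,\eta=y\,P(y),$$
where the functions $r$, $\kappa$ and the quadratic polynomial $P$ depend only on the metric. If there were five solutions, a count of degrees would force $r$, $\kappa$ and $P$ to vanish, and this is excluded by looking at one pole of a rational function of $K$. No eliminant has to be expanded.

The remaining steps are also shorter. The harmonicity of the height function replaces both the Jacobi operator and the reconstruction of an immersion from its angle function. A logarithmic derivative replaces the Bochner formula used in \cite{daniel15,ddv}. In the constant curvature case, the coordinates of the catenoid are obtained directly from $\nu$. Apart from standard facts, we quote only Theorem \ref{thm:associate}, which serves to define the associate family.

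Section \ref{sec:angle} sets up the system satisfied by $y$, and Section \ref{sec:system} bounds the number of its solutions. Constant curvature is treated in Section \ref{sec:constant}, and the main results are assembled in Section \ref{sec:number}.

\section{The angle function and its square} \label{sec:angle}

\subsection{Associate immersions}

In the whole paper $(\Sigma,\rmd s^2)$ is a connected, simply connected, oriented Riemannian surface, $K$ is its curvature and $J$ is the rotation by $\pi/2$. In a conformal coordinate $z$ we write $\rmd s^2=\lambda|\rmd z|^2$. Then $\Delta\log\lambda=-2K$ and, for real functions $\varphi$ and $\psi$,
$$\langle\nabla\varphi,\nabla\psi\rangle=\frac4\lambda\re(\varphi_z\psi_{\bar z}),\qquad
\dv(\varphi\nabla\psi)=\frac4\lambda\re\partial_z(\varphi\psi_{\bar z}).$$

Let $f:\Sigma\to\M^2(c)\times\R$ be an isometric immersion. We denote by $N$ the unit normal given by the orientations, by $S$ the shape operator and by $h$ the $\R$-component of $f$, and we put $T=\nabla h$. The upward unit vertical field splits as $\rmd f(T)+\nu N$, which defines the \emph{angle function} $\nu$. We have
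\begin{equation} \label{eq:basic}
K=\det S+c\nu^2,\qquad\nabla_XT=\nu SX,\qquad\nabla\nu=-ST,\qquad\|T\|^2=1-\nu^2.
\end{equation}
The first relation is the Gauss equation, and the others say that the vertical field is parallel and of length one.

\begin{thm}[\cite{daniel09}] \label{thm:associate}
Two isometric immersions of $\Sigma$ with the same data $(S,T,\nu)$ differ by an ambient isometry preserving the orientations of $\M^2(c)$ and $\R$. If $f$ is minimal with data $(S,T,\nu)$ and $\theta\in\R$, then $(e^{\theta J}S,e^{\theta J}T,\nu)$ are the data of a minimal isometric immersion $f^\theta$ of $\Sigma$.
\end{thm}

The immersions having these data for some $\theta$ are said to be \emph{associate} to $f$, and they form its \emph{associate family}.

A minimal isometric immersion is a harmonic map, so it is real analytic in conformal coordinates. Hence so are $\lambda$, $K$ and $\nu$. Moreover $h$ is harmonic, that is, $h_z\rmd z$ is holomorphic.

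The next lemma is essentially known; compare \cite{hset} and Theorem 2.4 in \cite{daniel15}.

\begin{lemma} \label{lem:sameangle}
Let $f$ and $\tilde f$ be minimal isometric immersions of $\Sigma$, with angle functions $\nu$ and $\tilde\nu$. If $\tilde\nu=\nu$, then $\tilde f$ is associate to $f$. If $\tilde\nu^2=\nu^2$, then $\tilde f$ is congruent to an immersion associate to $f$.
\end{lemma}

\begin{proof}
Suppose $\tilde\nu=\nu$. If $\nu^2\equiv1$, then \eqref{eq:basic} gives $T=\tilde T=0$ and $S=\tilde S=0$. Otherwise $h_z\rmd z$ and $\tilde h_z\rmd z$ are non zero holomorphic forms with the same norm, so their quotient is a constant of modulus one. Thus $\tilde T=e^{\theta J}T$ for a constant $\theta$. Since $S$ is symmetric and traceless, $SJ=-JS$, and so
$$e^{\theta J}S\,\tilde T=ST=-\nabla\nu=\tilde S\,\tilde T.$$
A symmetric traceless operator of a plane is determined by its value on one non zero vector. Therefore $\tilde S=e^{\theta J}S$ away from the isolated zeros of $\tilde T$, hence everywhere.

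If $\tilde\nu^2=\nu^2$, then $\tilde\nu\equiv\nu$ or $\tilde\nu\equiv-\nu$ by analyticity. Composing with a reflection of the factor $\M^2(c)$ changes the sign of the angle function, so we are reduced to the first case.
\end{proof}

\subsection{Two equations for $c\nu^2$}

From now on $f$ is minimal, and we set $$y=c\nu^2.$$

\begin{prop} \label{prop:system}
The function $y$ satisfies
\begin{equation} \label{Y1}
\|\nabla y\|^2=-4y(y-c)(y-K), \tag{Y1}
\end{equation}
\begin{equation} \label{Y2}
\Delta y=2K(y-c)-4y(y-K). \tag{Y2}
\end{equation}
If $y$ is constant, then $K\equiv y\in\{0,c\}$ and $f$ is totally geodesic.
\end{prop}

\begin{proof}
We have $S^2=-(\det S)\mathrm{Id}=(y-K)\mathrm{Id}$, so \eqref{eq:basic} gives
\begin{equation} \label{eq:gradnu}
\|\nabla\nu\|^2=(y-K)(1-\nu^2).
\end{equation}
Multiplying by $4c^2\nu^2$ we get \eqref{Y1}. If $y\equiv c$, then $T=0$, $S=0$ and $K=c$, so \eqref{Y2} holds. Otherwise $y\neq c$ on a dense open set. There $|y-c|=4|c||h_z|^2/\lambda$ with $h_z$ holomorphic, whence
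\begin{equation} \label{eq:log}
\Delta\log|y-c|=2K.
\end{equation}
This reads $\Delta y=2K(y-c)+\|\nabla y\|^2/(y-c)$, which is \eqref{Y2}.

Let $y$ be constant. If $y\notin\{0,c\}$, then \eqref{Y1} gives $K=y$, contradicting \eqref{Y2}. So $y\in\{0,c\}$. Then \eqref{Y2} gives $K=y$, and therefore $S=0$.
\end{proof}

\section{Counting the solutions of the system} \label{sec:system}

We work in a conformal chart $U$ on which $\nabla y$ has no zero. By \eqref{Y1}, the functions $y$, $y-c$ and $y-K$ have no zero on $U$ either. For a nowhere vanishing complex function $\varphi$, a derivative of $\log\varphi$ means that derivative of $\varphi$ divided by $\varphi$.

We begin with the analogue of Lemma 3.1 and Proposition 3.2 in \cite{daniel15}. The proof imitates the classical derivation of the Ricci condition in $\R^3$ from the Hopf differential.

\begin{lemma} \label{lem:orderone}
On $U$ we have
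\begin{equation} \label{eq:hessian}
\partial_z\log\frac{y_z}\lambda=\frac{y_z}{2y}+\frac{3y_z-2K_z}{2(y-K)},
\end{equation}
\begin{equation} \label{Y3}
3\langle\nabla y,\nabla K\rangle=\|\nabla K\|^2+(y-K)\big(\Delta K-4(K-c)(2y+K)\big). \tag{Y3}
\end{equation}
\end{lemma}

\begin{proof}
The quotient of \eqref{Y2} by \eqref{Y1} is
\begin{equation} \label{eq:quotient}
\frac{y_{z\bar z}}{y_zy_{\bar z}}=\frac1{2y}+\frac1{y-c}-\frac1{2(y-K)}.
\end{equation}
Write \eqref{Y1} as $y_zy_{\bar z}/\lambda=-y(y-c)(y-K)$, apply $\partial_z\log$, and subtract $y_z$ times \eqref{eq:quotient}. This gives \eqref{eq:hessian}.

Now put $q=y_z^2/\big(y(y-c)^2\big)$. By \eqref{Y1} and \eqref{eq:quotient},
$$|q|=\lambda\frac{|y-K|}{|y-c|},\qquad\partial_{\bar z}\log q=-\frac{y_{\bar z}}{y-K}.$$
The first relation and \eqref{eq:log} give $\Delta\log|q|=\Delta\log|y-K|-4K$. The second gives $\Delta\log|q|=-\dv\big(\nabla y/(y-K)\big)$. Hence
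$$\dv\frac{2\nabla y-\nabla K}{y-K}=4K.$$
Expanding the divergence and multiplying by $(y-K)^2$, we find
$$3\langle\nabla y,\nabla K\rangle=\|\nabla K\|^2+(y-K)\Delta K+2\|\nabla y\|^2-2(y-K)\Delta y+4K(y-K)^2.$$
By \eqref{Y1} and \eqref{Y2}, the last three terms add up to $y-K$ times
$$-8y(y-c)-4K(y-c)+8y(y-K)+4K(y-K)=-4(K-c)(2y+K),$$
which proves \eqref{Y3}.
\end{proof}

For the rest of this section $K$ is not constant, and we shrink $U$ so that $\nabla K$, $K$ and $K-c$ have no zero on it. We use the complex vector field
$$D=\frac1{K_z}\,\partial_z,\qquad\text{for which}\quad DK=1,$$
and the functions
$$\sigma=\frac4{\|\nabla K\|^2}=\frac\lambda{K_zK_{\bar z}},\qquad b=(K-c)\sigma,$$
$$\delta=\frac{\Delta K}{\|\nabla K\|^2}=D\log K_{\bar z},\qquad\beta=D\log\frac\lambda{K_z}.$$
They do not depend on the immersion, and all but $\beta$ are real. By their definitions,
\begin{equation} \label{eq:Db}
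D\log b=\frac1{K-c}+\beta-\delta.
\end{equation}

In terms of $\eta=Dy=y_z/K_z$, equations \eqref{Y3} and \eqref{Y1} become
\begin{equation} \label{eq:sumproduct}
\eta+\bar\eta=A(y),\qquad\eta\bar\eta=C(y),
\end{equation}
where $A$ and $C$ are the following polynomials in a real variable $t$:
$$A(t)=\tfrac23\big(1+(t-K)L(t)\big)\quad\text{with}\quad L(t)=\delta-b(2t+K),$$
$$C(t)=-\sigma t(t-c)(t-K).$$
We write $A'$ for the derivative of $A$ in $t$, and $DA$ for the polynomial obtained by applying $D$ to the coefficients of $A$. The following identity is the main step.

\begin{prop} \label{prop:key}
On $U$ we have
\begin{equation} \label{Y4}
(r+\kappa y)\,\eta=y\,P(y), \tag{Y4}
\end{equation}
where
$$r=\tfrac13(1-\delta K+bK^2),\qquad\kappa=\beta+\tfrac13(5\delta-4bK),$$
$$P(t)=(DA)(t)+\delta A(t)-\sigma t(t+K-2c).$$
\end{prop}

\begin{proof}
All polynomials below are evaluated at $y$. By \eqref{eq:hessian},
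$$D\eta=\eta\left(D\log\frac{y_z}\lambda+\beta\right)=\eta\left(\frac\eta{2y}+\frac{3\eta-2}{2(y-K)}+\beta\right).$$
Inside the last parenthesis we replace $\eta$ by $A-\bar\eta$. Since $3A-2=2(y-K)L$ and $\eta\bar\eta=C$, we obtain
$$D\eta=\left(\frac A{2y}+L+\beta\right)\eta+\frac\sigma2(y-c)(4y-K).$$
Differentiating $\bar\eta=y_{\bar z}/K_{\bar z}$ and using \eqref{Y2}, we also have
$$D\bar\eta=\frac\sigma4\Delta y-\delta\bar\eta=\delta\eta-\delta A+\frac\sigma2K(y-c)-\sigma y(y-K).$$
By \eqref{eq:sumproduct}, the sum of these two expressions equals $A'\eta+DA$. Therefore
\begin{equation} \label{eq:linear}
\left(\frac A{2y}-A'+L+\beta+\delta\right)\eta=DA+\delta A-\sigma y(y+K-2c)=P.
\end{equation}
Finally,
\begin{equation} \label{eq:A}
A(t)=2r+\tfrac23(\delta+bK)t-\tfrac43bt^2,
\end{equation}
so $A/(2y)-A'=r/y-\frac13(\delta+bK)+2by$. The term $2by$ cancels against the term $-2by$ of $L$, and the parenthesis in \eqref{eq:linear} equals $r/y+\kappa$.
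\end{proof}

\begin{lemma} \label{lem:nontrivial}
The functions $r$, $\kappa$ and the coefficients of $P$ do not all vanish identically on $U$.
\end{lemma}

\begin{proof}
Suppose they do. By \eqref{eq:A} and \eqref{eq:Db}, the coefficient of $t^2$ in $P$ is
$$-\tfrac43(Db+\delta b)-\sigma=-\tfrac\sigma3\big(7+4(K-c)\beta\big).$$
The vanishing of this coefficient, of $r$ and of $\kappa$ gives in turn
$$\beta=-\frac7{4(K-c)},\qquad\delta=\frac1K+bK,\qquad bK=-3\beta-\frac5K.$$
Thus
$$b=\frac{K+20c}{4K^2(K-c)},\qquad\delta=\frac{21}{4(K-c)}-\frac4K.$$
(This value of $b$ also occurs near the end of the proof of Proposition 3.3 in \cite{daniel15}.) Since $b\neq0$ and $DK=1$, equation \eqref{eq:Db} now reads
$$\frac1{K+20c}-\frac2K-\frac1{K-c}=\frac4K-\frac6{K-c}.$$
The two sides are different rational functions of $K$, because only the left one has a pole at $-20c$. So $K$ takes finitely many values on $U$, contradicting $\nabla K\neq0$.
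\end{proof}

\begin{cor} \label{cor:four}
If $K$ is not constant, then the minimal isometric immersions of $\Sigma$ into $\M^2(c)\times\R$ give rise to at most four functions $y$.
\end{cor}

\begin{proof}
Suppose that $y_1,\dots,y_5$ are five distinct such functions. None is constant, by Proposition \ref{prop:system}. By analyticity there is a chart $U$ on which $\nabla K$, $K$, $K-c$, the $\nabla y_i$ and the differences $y_i-y_j$ ($i\neq j$) have no zero. Fix any point of $U$. The values of the $y_i$ at this point are five distinct non zero real numbers.

Multiply \eqref{Y4} by $r+\bar\kappa y$ and take twice the real part. By \eqref{eq:sumproduct}, the five numbers are roots of
$$|r+\kappa t|^2A(t)-2t\re\big((r+\bar\kappa t)P(t)\big).$$
This polynomial has degree at most $4$, so it is zero. Its constant term is $2r^3$, so $r=0$.

Now \eqref{Y4} reduces to $\kappa\eta=P(y)$. By \eqref{eq:sumproduct} again, the five numbers are roots of
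$$|\kappa|^2C(t)-|P(t)|^2.$$
This polynomial also has degree at most $4$, so it is zero too. But $C$ has degree exactly $3$, while $|P|^2$ is zero or has even degree. Hence $\kappa=0$ and $P=0$.

Since the point of $U$ was arbitrary, this contradicts Lemma \ref{lem:nontrivial}.
\end{proof}

\section{The case of constant intrinsic curvature} \label{sec:constant}

\begin{ex}[The parabolic generalized catenoid \cite{daniel09,daniel15}] \label{ex:catenoid}
Let $c=-1$ and let $\h^2$ be the half-plane $\{x_2>0\}$ with the metric $(\rmd x_1^2+\rmd x_2^2)/x_2^2$. On the strip $B=(-\pi/2,\pi/2)\times\R$ define
$$g:B\to\h^2\times\R,\qquad g(u,v)=(x_1,x_2,h)=(v,\cos u,u).$$
The induced metric is $(\rmd u^2+\rmd v^2)/\cos^2u$, which makes $B$ the strip model of the hyperbolic plane. With Euclidean operators in $(u,v)$, the harmonic map equations are
$$x_2\Delta x_1=2\langle\nabla x_1,\nabla x_2\rangle,\qquad x_2\Delta x_2=\|\nabla x_2\|^2-\|\nabla x_1\|^2,\qquad\Delta h=0.$$
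The conformal map $g$ satisfies them, so it is minimal. Its image, which is foliated by horizontal horocycles, is the parabolic generalized catenoid. Since $h=u$, we have $\|T\|^2=\cos^2u$ and $\nu^2=\sin^2u$. For other values of $c<0$ we define $B$ and $g$ by scaling.
\end{ex}

\begin{thm} \label{thm:constant}
Let $f:\Sigma\to\M^2(c)\times\R$ be a minimal isometric immersion and suppose that $K$ is constant. Then one of the following holds:
\begin{itemize}
\item $f$ is totally geodesic and $c\nu^2\equiv K\in\{0,c\}$;
\item $K=c<0$ and $f$ is congruent to $g^\theta\circ\varphi$ for some $\theta\in\R$ and some local isometry $\varphi:\Sigma\to B$.
\end{itemize}
\end{thm}

\begin{proof}
If $y$ is constant, Proposition \ref{prop:system} gives the first case. Otherwise let $U$ be a coordinate disk on which $\nabla y$ has no zero. There \eqref{Y3} reduces to
$$(K-c)(y-K)(2y+K)=0.$$
As $y$ takes infinitely many values on $U$, we get $K=c$. Then \eqref{Y1} gives $-4y(y-c)^2>0$, so $y<0$ and $c<0$. We scale so that $c=-1$.

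On $U$ we have $0<\nu^2<1$. Put $u=\arcsin\nu$. Equation \eqref{eq:gradnu} gives $\|\nabla u\|^2=\cos^2u$, and then \eqref{eq:log} gives
$$-1=\Delta\log\cos u=-(\tan u)\Delta u-1.$$
So $u$ is harmonic. If $v$ is a harmonic conjugate of $u$, then
$$\rmd u^2+\rmd v^2=\|\nabla u\|^2\rmd s^2=\cos^2u\,\rmd s^2,$$
which means that $\varphi=(u,v):U\to B$ is an orientation preserving local isometry. Since $\Sigma$ is simply connected with curvature $-1$, it extends to a local isometry $\varphi:\Sigma\to B$, the developing map. The immersions $f$ and $g\circ\varphi$ have the same squared angle function on $U$, hence on $\Sigma$ by analyticity. Lemma \ref{lem:sameangle} gives the second case.
\end{proof}

Passing to the universal cover, we see that any connected minimal surface of constant curvature in $\M^2(c)\times\R$ is totally geodesic or congruent to a piece of an associate surface of the parabolic generalized catenoid. This is Theorem 4.2 in \cite{daniel15}.

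\section{Finiteness and rigidity of minimal isometric immersions} \label{sec:number}

\begin{thm} \label{thm:number}
If the curvature of the simply connected Riemannian surface $\Sigma$ is not constant, then its minimal isometric immersions into $\M^2(c)\times\R$ form at most four associate families, up to congruences.
\end{thm}

\begin{proof}
Corollary \ref{cor:four} leaves at most four possibilities for $\nu^2$. By Lemma \ref{lem:sameangle}, each of them corresponds to one associate family up to congruences.
\end{proof}

We call a family of immersions $(f_\tau)_{\tau\in I}$, indexed by an interval $I$, \emph{continuous} if $f_\tau(x)$ and $\rmd_xf_\tau$ depend continuously on $(\tau,x)$.

\begin{cor} \label{cor:family}
Consider a continuous family $(f_\tau)_{\tau\in I}$ of minimal isometric immersions of a simply connected Riemannian surface $\Sigma$ into $\M^2(c)\times\R$. Unless $K\equiv c<0$, the $f_\tau$ all belong to one associate family. If $K\equiv c<0$, then each $f_\tau(\Sigma)$ is a piece of a horizontal hyperbolic plane or is congruent to a piece of an associate surface of the parabolic generalized catenoid.
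\end{cor}

\begin{proof}
The last assertion follows from Theorem \ref{thm:constant}, because $\nu^2\equiv1$ means that $h$ is constant. In every other case, Corollary \ref{cor:four} and Theorem \ref{thm:constant} allow only finitely many functions $\nu^2$, hence by analyticity only finitely many angle functions. For each $x\in\Sigma$, the value $\nu_\tau(x)$ of the angle function of $f_\tau$ is then a continuous function of $\tau$ with finite range, so it is constant. Lemma \ref{lem:sameangle} shows that the $f_\tau$ are associate.
\end{proof}

\begin{rem}
It is enough to assume that $(\tau,x)\mapsto f_\tau(x)$ is continuous. Indeed, in local charts the first derivatives of the isometric immersions $f_\tau$ are locally uniformly bounded, and so are their Laplacians by the harmonic map equation. Interior estimates then give local $C^{1,\alpha}$ bounds, and the continuity of $\rmd f_\tau$ follows.
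\end{rem}

\begin{rem}
As observed in \cite{daniel15}, the exception in Corollary \ref{cor:family} does occur: precomposing $g$ with isometries of $B$ that move the geodesic $\{u=0\}$ moves the zero set of the angle function. In Theorem \ref{thm:number}, the examples of \cite{saearp} show that two families are possible when $c<0$. We do not know whether three or four can occur.
\end{rem}

\end{document}
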